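# Oscillatory Translational Instabilities of $N$-Spot Patterns in the Schnakenberg System in 3-D Domains: A Rigorous Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the singularly perturbed Schnakenberg system in a bounded three-dimensional domain, Deng, Tzou and Xie formally derived a $3\times3$ nonlinear matrix eigenvalue problem for oscillations in the position of one spot. We extend this reduction to $N$ spots and prove it, under explicit conditions on the spot profile. We construct exact equilibria and show that their $\mathcal O(\varepsilon^2)$ eigenvalues are determined, with multiplicity, by a $3N\times3N$ matrix. This matrix contains a detuning term that is absent for one spot. At a nondegenerate minimum of the interaction energy, in any smooth domain, exactly $6N$ eigenvalues become unstable across an explicit window of the reaction-time constant. If the profile has no neutral oscillatory mode, time-periodic solutions of the full system bifurcate in this window. We verify all of these conditions on the profile for small feed rates. For a nearly spherical domain, we correct the first-order shift of the threshold and prove that the major axis loses stability first.

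## 1 Introduction

Localized spots arise in three-dimensional models of chemical reactions (cf. [12]). When the inhibitor relaxes slowly, a spot can start to oscillate in height or in position. This paper concerns oscillations in position.

In one dimension, such oscillations were analyzed for the Gray–Scott model in [1, 10]. In two dimensions, matched asymptotics give the threshold for one Schnakenberg spot in a disk [20], and a $2N\times2N$ matrix problem for $N$ spots in a general domain [16]. Rigorous results include the existence and stability theory of Wei and Winter [18] and the amplitude Hopf bifurcation of a one-dimensional spike [6].

In three dimensions, multi-spot patterns and their slow drift were studied formally in [17] and, for the Gierer–Meinhardt model, in [7]. The closest work is that of Deng, Tzou and Xie [3]. They derive a $3\times3$ matrix problem for one spot by formal asymptotics, solve it numerically in three geometries, and propose multi-spot patterns as future work.

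We use the model of [3], which is a rescaling of the Schnakenberg system [15]:
$$
v_t=\varepsilon^2\Delta v-v+\varepsilon^3+uv^2,\qquad \tau u_t=\frac D\varepsilon\Delta u+A-\varepsilon^{-3}uv^2. \tag{1.1}
$$
It is posed in a smooth bounded domain $\Omega\subset\mathbb R^3$ with no-flux conditions. Fix $N\ge1$, put $x=\varepsilon y$, and replace $(v,u)$ by $(\sqrt D\,v,u/\sqrt D)$. In $\Omega_\varepsilon=\Omega/\varepsilon$ we obtain
$$
v_t=\Delta v-v+\frac{\varepsilon^3}{\sqrt D}+uv^2,\qquad \theta u_t=\Delta u+\frac{4\pi NS\varepsilon^3}{|\Omega|}-uv^2, \tag{1.2}
$$
where $\theta=\varepsilon^3\tau/D$ and $S=A|\Omega|/(4\pi N\sqrt D)$.

The profile of a spot is a *core*, that is, a positive radial solution in $\mathbb R^3$ of
$$
\Delta V-V+UV^2=0,\quad \Delta U=UV^2;\qquad V\to0,\quad U\sim\chi-S/\rho\quad\text{as }\rho=|y|\to\infty .
$$
Let $\mathbf e=y/\rho$ and $\mathcal M=\begin{pmatrix}-1+2UV&V^2\\-2UV&-V^2\end{pmatrix}$. Our first condition is implicit in the formal theory.

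**(H1)** Every solution of $\Delta W+\mathcal MW=0$ that vanishes at infinity is a combination of the $\partial_k(V,U)$. The adjoint equation has solutions $(P_1(\rho),P_2(\rho))\,e_k$ with $P_1\to0$ and $P_2\sim\rho^{-2}$.

Under (H1) the core belongs to an analytic family parameterized by $\chi$ (§2.1). A subscript $\chi$ denotes differentiation along this family. Define
$$
\kappa_1=-\int_0^\infty V'P_1\rho^2\,d\rho,\qquad \kappa_2=\int_0^\infty U'P_2\rho^2\,d\rho,\qquad \Theta=\kappa_1/\kappa_2 .
$$
The constants $\kappa_j$ are the negatives of the $k_j$ in [3]. We also need the core eigenvalue problem
$$
\Delta W+\mathcal MW=\lambda\,\mathrm{diag}(1,\theta)\,W,\qquad W\in L^2(\mathbb R^3). \tag{1.3}
$$

**(H2)** $S_\chi\ne0$, $\kappa_1>0$ and $\kappa_2>0$.

**(H3)** For $\theta=\Theta$, problem (1.3) has no nonzero imaginary eigenvalue.

We call the core *stable at* $\theta$ if (1.3) has no nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$.

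The geometry enters through the mean-free Helmholtz Green's function,
$$
(z-\Delta)G_z(x;\xi)=\delta(x-\xi)-|\Omega|^{-1},\qquad \partial_nG_z=0,\qquad \int_\Omega G_z\,dx=0 .
$$
It is analytic for $\operatorname{Re}z>-\Lambda_1$, where $\Lambda_1$ is the first positive Neumann eigenvalue of $\Omega$. Put
$$
G^{ij}_z=G_z\quad(i\ne j),\qquad G^{ii}_z=G_z-\frac{\cosh(\sqrt z\,|x-\xi|)}{4\pi|x-\xi|}.
$$
For distinct points $x_1,\dots,x_N\in\Omega$, let $\mathcal G_i=\sum_jG_0^{ij}(x_i;x_j)$, and let $\bar{\mathcal G}$ be the mean of the $\mathcal G_i$. The interaction energy is $\mathcal E=\frac12\sum_i\mathcal G_i$. We define symmetric $3N\times3N$ matrices by their $3\times3$ blocks:
$$
\mathcal H_{ij}=\delta_{ij}\sum_l\nabla_x^2G_0^{il}(x_i;x_l),\qquad \mathcal Q_{ij}(z)=\nabla_x\nabla_\xi^TG_z^{ij}(x_i;x_j),\qquad \mathcal D_{ij}=\delta_{ij}(\mathcal G_i-\bar{\mathcal G})I .
$$
The Hessian of $\mathcal E$ is $\mathcal E''=\mathcal H+\mathcal Q(0)$. The instability is governed by
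$$
M(z;\beta)=\mathcal H+\mathcal Q(z)-z(\beta I+\gamma\mathcal D),\qquad \gamma=\frac{\kappa_2\Theta_\chi}{3\Theta}, \tag{1.4}
$$
where $\beta$ and $z$ are related to $\theta$ and to the eigenvalue $\lambda$ by
$$
\theta=\Theta\Big(1+\frac{12\pi S}{\kappa_2}\,\varepsilon\beta\Big),\qquad \lambda=\frac{\varepsilon^2z}{\theta}. \tag{1.5}
$$

**Theorem 1.** *Assume (H1) and (H2), and let $(x_1,\dots,x_N)$ be a nondegenerate critical point of $\mathcal E$. The following hold for small $\varepsilon$.*

*(i) System (1.2) has a positive equilibrium $(v_e,u_e)$, independent of $\theta$, with $v_e=\sum_jV(|y-\xi_j/\varepsilon|)+\mathcal O(\varepsilon)$ uniformly and $\xi_j=x_j+\mathcal O(\varepsilon)$.*

*(ii) Let $\beta$ range over a bounded interval, and let $\Pi=\{\operatorname{Re}z\ge-\Lambda_1/2\}$. There are $\delta,L>0$, independent of $\varepsilon$, such that every eigenvalue with $|\lambda|\le\delta$ and $z\in\Pi$ has $|z|<L$. On bounded subsets of $\Pi$ the eigenvalues, with algebraic multiplicity, are the zeros of an analytic function of the form*
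$$
\Big(z+\frac{4\pi NS_\chi}{|\Omega|}\,\varepsilon\Big)\big(\det M(z;\beta)+\mathcal O(\varepsilon)\big)+\mathcal O(\varepsilon^2). \tag{1.6}
$$

Thus there is one simple real eigenvalue of order $\varepsilon^3$, with the sign of $-S_\chi$. The others converge, in the variable $z$, to the zeros of $\det M$. We call these *translational*. For $N=1$ we have $\mathcal D=0$, and $M\mathbf a=0$ is the matrix problem of [3] with $D=1$. For $N\ge2$ the strengths of the spots differ by $\mathcal O(\varepsilon)$. The term $\gamma\mathcal D$ shows that this small difference enters the matrix problem at leading order.

**Theorem 2.** *Assume in addition that $\mathcal E''>0$. The numbers $0<\omega_-\le\omega_+$ and $\beta_-\le\beta_+$ defined in (3.9) have the following properties.*

*(i) If $\det M(i\omega;\beta)=0$ with $\omega\ge0$, then $\omega\in[\omega_-,\omega_+]$ and $\beta\in[\beta_-,\beta_+]$. The number $n(\beta)$ of zeros of $\det M$ in $\operatorname{Re}z>0$ is $0$ for $\beta<\beta_-$ and $6N$ for $\beta>\beta_+$.*

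*(ii) Suppose that $S_\chi>0$ and that the core is stable at $\Theta$. Fix $\beta$ such that $\det M$ has no imaginary zero. For small $\varepsilon$, the equilibrium has exactly $n(\beta)$ eigenvalues with $\operatorname{Re}\lambda\ge0$. In particular it is asymptotically stable if $\beta<\beta_-$.*

*(iii) Suppose that (H3) holds, and fix $\beta'<\beta_-$ and $\beta''>\beta_+$. For small $\varepsilon$, nonconstant time-periodic solutions of (1.2) bifurcate from the equilibrium at some $\beta\in(\beta',\beta'')$. All imaginary eigenvalues at that point are translational.*

**Theorem 3.** *For every sufficiently small $S>0$ there is a core satisfying (H1)–(H3). It has $S_\chi<0$.*

The paper is organized as follows. In §2 we construct the equilibrium. In §3 we derive and analyze the matrix problem, and apply it to the unit sphere and to a perturbed sphere. In §4 we control the large eigenvalues and obtain the periodic solutions. In §5 we discuss what remains open. Appendix A contains the Green's function estimates, and Appendix B proves Theorem 3.

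Several ingredients come from earlier work. The energy and the corrections to the strengths were found formally in [17]. The Lyapunov–Schmidt scheme, with derivatives of the equilibrium as approximate eigenfunctions, follows the approach of [18]. Taking the reaction term as the unknown is the Birman–Schwinger device. The use of an eigenfunction expansion in §3.3 is in the spirit of [13]. A history force analogous to the $z^{3/2}$ term below occurs for active particles [14].

## 2 Equilibrium

We work in $X=L^1\cap L^\infty$, on $\mathbb R^3$ or on $\Omega_\varepsilon$, with norm $\|\cdot\|$ and pairing $\langle p,g\rangle=\int pg$. The symbol $\mathcal O_X$ denotes a bound in this norm. Let
$$
Y_m(y)=\frac{e^{-\sqrt m|y|}}{4\pi|y|}\quad(\operatorname{Re}\sqrt m\ge0),\qquad J(y)=\frac{y}{8\pi|y|}.
$$
Taylor's formula gives
$$
\begin{gathered}
|Y_m-Y_0|\le C|m|^{1/2},\qquad |\nabla Y_m-\nabla Y_0|\le C|m|,\\
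\nabla Y_m=\nabla Y_0+mJ-\frac{m^{3/2}}{12\pi}\,y+\mathcal O(|m|^2|y|^2).
\end{gathered}\tag{2.1}
$$

### 2.1 The core

Put $f=UV^2$. Then $V=Y_1*f$, $U=\chi-Y_0*f$ and $\int f=4\pi S$. Since $V$ decays exponentially, the operator
$$
Rg=2UV\,Y_1*g-V^2\,Y_0*g
$$
is compact on $X$. By (H1), the kernel of $I-R$ is spanned by the components of $\nabla f$.

Let $p=(P_1-P_2)\mathbf e$. This function is odd, bounded and $\mathcal O(\rho^{-2})$. The adjoint equation says that $P_1\mathbf e=Y_1*(2UVp)$ and $P_2\mathbf e=Y_0*(V^2p)$. Hence $\langle p,(I-R)g\rangle=0$ for all $g$, and
$$
\langle p,V^2y^T\rangle=4\pi I,\quad \langle p,2UV\,Y_1*\nabla V^T\rangle=-\tfrac{4\pi}3\kappa_1I,\quad \langle p,V^2J^T*f\rangle=\tfrac{4\pi}3\kappa_2I. \tag{2.2}
$$
The first identity is the normalization $P_2\sim\rho^{-2}$. The second follows by moving $Y_1*$ to the other factor. The third is Green's identity with $\Delta(J*f)=-\nabla U$; the boundary terms are $\mathcal O(1/\rho)$.

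The bordered operator
$$
(g,\alpha)\mapsto\big((I-R)g+V^2y\cdot\alpha,\ \langle\nabla f,g\rangle\big) \tag{2.3}
$$
has index zero on $X\times\mathbb C^3$. Pairing with $p$ shows that it is injective, so it is invertible. In particular $I-R$ is invertible on radial functions. The implicit function theorem then gives an analytic family of cores, with $(I-R)f_\chi=V^2$.

For nearby $\chi$, the operator (2.3) remains invertible and $\nabla f$ remains in the kernel of $I-R$. Define $\langle p,h\rangle=4\pi\alpha$, where $(g,\alpha)$ is the preimage of $(h,0)$. This functional is analytic in $\chi$, is $O(3)$-equivariant, and annihilates the range of $I-R$. Since $p=pR^2$ and $R^2$ maps $L^1$ to $X$, it is given by a bounded function. Thus (H1) persists, and $\kappa_1,\kappa_2$ are analytic in $\chi$ by (2.2).

### 2.2 The linearized operator

Fix $r>0$ so that the balls $B(x_j,4r)$ are disjoint and contained in $\Omega$. For $|\xi_j-x_j|\le r/2$, put $y_j=\xi_j/\varepsilon$ and $B_j=B(y_j,3r/\varepsilon)$. Given $\chi_j=\chi+\mathcal O(\varepsilon)$, let $V_j,U_j,f_j,p_j,R_j$ belong to the core with parameter $\chi_j$ centered at $y_j$. Put $W_j=V_j^2\,(y-y_j)$.

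Let $\mathsf K_m=(m-\Delta)^{-1}$ be the Neumann resolvent on $\Omega_\varepsilon$, and let $\mathsf G_z$ have kernel $\varepsilon G_z(\varepsilon y;\varepsilon y')$. We take $\theta$ in a compact subset of $(0,\infty)$ and $z\in\Pi$, and we write
$$
m=\theta\lambda=\varepsilon^2z,\qquad \nu=\varepsilon+|\lambda|^{1/2}.
$$
For small $\nu$, Appendix A establishes the following facts.

* **(G1)** $\|\mathsf K_{1+\lambda}g\|+\|\mathsf G_zg\|_\infty\le C\|g\|$.
* **(G2)** If $y$ or $y'$ lies in some $B_j$, the kernel of $\mathsf G_z$ is $Y_m(y-y')+\varepsilon H_z(\varepsilon y;\varepsilon y')$. Here $H_z$ and its spatial derivatives are bounded uniformly in $z\in\Pi$. At such points and for $|\lambda|\le\frac12$, the kernel of $\mathsf K_{1+\lambda}$ is $Y_{1+\lambda}(y-y')+\mathcal O(e^{-c/\varepsilon})$.

**Lemma 1.** *Suppose that*
$$
\Big\|uv-\sum U_jV_j\Big\|_\infty+\Big\|v^2-\sum V_j^2\Big\|\le C\varepsilon^2, \tag{2.4}
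$$
*and let $T=I-2uv\,\mathsf K_{1+\lambda}+v^2\mathsf G_z$. For small $\nu$ and each $h\in X$, the problem*
$$
Tg+\sum\alpha_j\cdot W_j=h,\qquad \langle\nabla f_j,g\rangle=0\quad(j=1,\dots,N)
$$
*has a unique solution $g=\mathsf Sh$, $\alpha$, with $\|g\|+|\alpha|\le C\|h\|$. Moreover, for all $g\in X$,*
$$
|\langle p_i,Tg\rangle|\le C\nu^2\|g\|,\qquad |\langle p_i,v^2\rangle|\le C\varepsilon^2,\qquad \int\mathsf Sv^2=4\pi NS_\chi+\mathcal O(\nu). \tag{2.5}
$$

*Proof.* Extend $g$ by zero. By (G2) and (2.1), the function $\mathsf G_zg-Y_0*g$ is $\mathcal O(\nu\|g\|)$ on $B_j$, and its gradient is $\mathcal O(\nu^2\|g\|)$ there. With (G1) and (2.4), this gives
$$
Tg=g-\sum R_jg+\sum\ell_j(g)V_j^2+\mathcal O_X(\nu^2\|g\|),\qquad |\ell_j(g)|\le C\nu\|g\|. \tag{2.6}
$$
Now $p_i$ annihilates $(I-R_i)g$, and it annihilates $V_i^2$ by parity. It is $\mathcal O(\varepsilon^2)$ outside $B_i$. This proves the first two bounds in (2.5).

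On $X(\mathbb R^3)\times\mathbb C^{3N}$, let $I-\mathbf R_j$ be the operator (2.3) for spot $j$, acting as the identity on the other $\alpha_i$. It has a uniformly bounded inverse. The range of $\mathbf R_j$ is exponentially localized at $y_j$, so $\mathbf R_i\mathbf R_j=\mathcal O(\varepsilon)$ for $i\ne j$. Let $T$ act as the identity on functions supported outside $\Omega_\varepsilon$; on such functions each $R_j$ is $\mathcal O(\varepsilon)$. By (2.6), the bordered operator of the lemma equals
$$
I-\sum_j\mathbf R_j+\mathcal O(\nu)=\prod_j(I-\mathbf R_j)+\mathcal O(\nu),
$$
so it is uniformly invertible. Finally, $g=\sum_j\partial_\chi f_j$ solves the problem with $h=v^2$ up to $\mathcal O(\nu)$. This gives the last formula in (2.5). ∎

### 2.3 Proof of Theorem 1(i)

For $\mathsf f\in X$ and $c\in\mathbb R$, put $v=\varepsilon^3D^{-1/2}+\mathsf K_1\mathsf f$ and $u=c-\mathsf G_0\mathsf f$. This pair is an equilibrium if
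$$
\mathcal F(\mathsf f,c):=\mathsf f-uv^2=0,\qquad \int\mathsf f=4\pi NS .
$$
The constant $\varepsilon^3$ has norm $\mathcal O(1)$ in $X(\Omega_\varepsilon)$. By (G1), $\mathcal F$ is therefore a cubic map whose derivatives are bounded on bounded sets, uniformly in $\varepsilon$.

With $\mathcal G_j$ evaluated at $\xi=(\xi_1,\dots,\xi_N)$, choose
$$
\chi_j=\chi-4\pi\varepsilon S(\mathcal G_j-\bar{\mathcal G}),\qquad \mathsf f^0=\sum f_j,\qquad c^0=\chi+4\pi\varepsilon S\bar{\mathcal G}. \tag{2.7}
$$
Then $\int\mathsf f^0=4\pi NS+\mathcal O(\varepsilon^2)$. We expand $G_0^{ij}$ and use the fact that $f_j$ has no first moment about $y_j$. In $B_i$ this gives
$$
u=U_i+\varepsilon^2d_i-4\pi\varepsilon^2S\,(y-y_i)\cdot\nabla_{\xi_i}\mathcal E+\mathcal O\big(\varepsilon^3(1+|y-y_i|^2)\big),
$$
with bounded constants $d_i$. Hence (2.4) holds, and
$$
\mathcal F(\mathsf f^0,c^0)=\varepsilon^2\sum_i\big(4\pi S\,\nabla_{\xi_i}\mathcal E\cdot W_i-d_iV_i^2\big)+\mathcal O_X(\varepsilon^3).
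$$

The derivative of $\mathcal F$ is $(g,c')\mapsto Tg-v^2c'$, with $\lambda=0$. Since $S_\chi\neq0$, Lemma 1 and the contraction principle solve
$$
\mathcal F(\mathsf f^0+g,c^0+c')+\sum\alpha_j\cdot W_j=0,\qquad \langle\nabla f_j,g\rangle=0,\qquad \int(\mathsf f^0+g)=4\pi NS .
$$
The solution is continuous in $\xi$ and satisfies $\|g\|+|c'|+|\alpha|=\mathcal O(\varepsilon^2)$.

Pair the first equation with $p_i$. The terms linear in $(g,c')$ are $\mathcal O(\varepsilon^4)$ by (2.5), and so are the nonlinear terms. Therefore
$$
\alpha_i=-4\pi\varepsilon^2S\big(\nabla_{\xi_i}\mathcal E(\xi)+\mathcal O(\varepsilon)\big).
$$
Since $\mathcal E''$ is invertible, Brouwer's theorem gives points $\xi_j=x_j+\mathcal O(\varepsilon)$ at which $\alpha=0$.

The resulting equilibrium satisfies (2.4). It is positive, because $u_e\ge U(0)-\mathcal O(\varepsilon)$ and hence $f_e:=u_ev_e^2\ge0$. ∎

We also need pointwise bounds. Outside balls of a fixed radius about the $y_j$ we have $u_ev_e\le\frac12$, so $(\frac12-\Delta)v_e\le\varepsilon^3D^{-1/2}$ there. The positivity of $\mathsf K_{1/2}$ and (G2) give
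$$
v_e\le C\Big(\varepsilon^3+\sum e^{-|y-y_j|/2}\Big),\qquad f_e\le C\Big(\varepsilon^6+\sum e^{-|y-y_j|}\Big). \tag{2.8}
$$
By interior elliptic estimates, in each $B_j$ the first bound also holds for $|\nabla v_e|+|\nabla^2v_e|$, and the second for $|\nabla f_e|$.

## 3 The stability analysis: Small eigenvalues

The linearization of (1.2), with no-flux conditions, is
$$
(1+\lambda-\Delta)\phi=g,\qquad (\theta\lambda-\Delta)\psi=-g,\qquad g=2u_ev_e\phi+v_e^2\psi. \tag{3.1}
$$
If $c$ is the mean of $\psi$, then $\phi=\mathsf K_{1+\lambda}g$ and $\psi=c-\mathsf G_zg$. With $T$ formed from the equilibrium, (3.1) is equivalent to
$$
Tg-v_e^2c=0,\qquad \int g+\frac{|\Omega|z}{\varepsilon}\,c=0. \tag{3.2}
$$

### 3.1 The translation modes

Let $\eta_j(y)=\eta(\varepsilon y-\xi_j)$, where $\eta$ is smooth, equals $1$ on $B(0,r)$ and vanishes outside $B(0,2r)$. Put $h_j=\eta_jf_e$ and $Z_j=\nabla h_j$. Then $\int Z_j=0$ and $h_j=f_j+\mathcal O_X(\varepsilon^2)$. By (2.8), the first two moments of $h_j$ about $y_j$ are bounded, and $f_e-\sum h_j=\mathcal O(\varepsilon^6)$ uniformly.

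**Lemma 2.** *We have $\|TZ_j\|\le C\nu^2$ and*
$$
\langle p_i,TZ_j^T\rangle=\tfrac{4\pi}3\lambda\big(\theta\kappa_2(\chi_i)-\kappa_1(\chi_i)\big)\delta_{ij}I-16\pi^2S\varepsilon^3\big(\mathcal H+\mathcal Q(z)\big)_{ij}+\mathcal O(\nu^4). \tag{3.3}
$$

*Proof.* Fix a unit vector $a$, and let $\partial=a\cdot\nabla$ and $Z=\partial h_j$. Since $\|f_e\partial\eta_j\|=\mathcal O(\varepsilon^4)$, differentiating $f_e=u_ev_e^2$ gives
$$
TZ=2u_ev_e\big(\eta_j\partial v_e-\mathsf K_{1+\lambda}Z\big)+v_e^2\zeta+\mathcal O_X(\varepsilon^4),\qquad \zeta=\eta_j\partial u_e+\mathsf G_zZ .
$$

*The activator term.* By (2.8) and the derivative bounds, $(1-\Delta)(\eta_j\partial v_e)=Z+\mathcal O(\varepsilon^4)$ uniformly. Hence $\eta_j\partial v_e=\mathsf K_1Z+\mathcal O(\varepsilon^4)$ uniformly. Next, $\mathsf K_1Z=\partial V_j+\mathcal O_X(\varepsilon^2)$ by (G2), and $\mathsf K_1-\mathsf K_{1+\lambda}=\lambda\mathsf K_1^2+\mathcal O(\lambda^2)$. Since $\|u_ev_e\|=\mathcal O(1)$, (2.4) shows that the activator term equals
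$$
2\lambda U_jV_j\,Y_1*\partial V_j+\mathcal O_X(\nu^4).
$$

*The inhibitor term.* Integration by parts and (G2) give, throughout $\Omega_\varepsilon$,
$$
\mathsf G_zZ=\partial Y_m*h_j-\varepsilon^2\int a\cdot\nabla_\xi H_z(\varepsilon y;\varepsilon y')\,h_j(y')\,dy'.
$$
On the support of $\eta_j$ we have
$$
\partial u_e=-\partial Y_0*h_j-\varepsilon^2\sum_l\int a\cdot\nabla_xG_0^{jl}(\varepsilon y;\varepsilon y')\,h_l(y')\,dy'+\mathcal O(\varepsilon^5).
$$
Also $(1-\eta_j)\,\partial Y_0*h_j=\mathcal O(\varepsilon^2)$. With (2.1), these formulas give $\|\zeta\|_\infty\le C\nu^2$.

Since $G_z^{ii}=H_z-\sinh(\sqrt z|x-\xi|)/(4\pi|x-\xi|)$, the diagonal blocks of $\mathcal Q$ are
$$
\mathcal Q_{ii}(z)=\nabla_x\nabla_\xi^TH_z(x_i;x_i)+\frac{z^{3/2}}{12\pi}I. \tag{3.4}
$$
We now expand the smooth kernels about the points $x_l$ and use $\int h_l=4\pi S+\mathcal O(\varepsilon)$. Near $y_j$ we use the last formula of (2.1), whose $m^{3/2}$ term supplies the second term of (3.4). Near $y_i$ with $i\neq j$ we expand $G_z$ itself, whose derivatives are uniformly bounded at separated points. For $|y-y_i|\le r/\varepsilon$ we obtain
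$$
\zeta=c_i+\delta_{ij}\,m\,a\cdot J*f_j-4\pi S\varepsilon^3(y-y_i)\cdot\big(\mathcal H+\mathcal Q(z)\big)_{ij}a+\mathcal O\big(\nu^4(1+|y-y_i|^2)\big),
$$
with constants $c_i=\mathcal O(\nu^2)$.

By (2.4), $v_e^2\zeta=\sum V_i^2\zeta+\mathcal O_X(\nu^4)$. When we pair with $p_i$, the constant $c_i$ drops out by parity, and the other spots contribute $\mathcal O(\varepsilon^2\nu^2)$. The three identities (2.2) now give (3.3). ∎

### 3.2 Proof of Theorem 1(ii)

The matrix $\langle\nabla f_i,Z_j^T\rangle$ tends to a nonzero multiple of the identity. So we can write $g=\sum a_j\cdot Z_j+g^\perp$ uniquely, with $\langle\nabla f_j,g^\perp\rangle=0$.

By Lemma 1, the first equation of (3.2) holds modulo the span of the $W_j$ exactly when
$$
g^\perp=\mathsf S\Big(v_e^2c-\sum a_j\cdot TZ_j\Big).
$$
Since $\langle p_i,W_j^T\rangle=4\pi\delta_{ij}I+o(1)$, its remaining components are obtained by pairing with the $p_i$. Thus (3.2) becomes $\mathsf E\,(\mathbf a,c)^T=0$, where $\mathbf a=(a_1,\dots,a_N)$. By (2.5) and Lemma 2,
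$$
\begin{aligned}
\mathsf E_{11}&=\langle p,TZ\rangle-\langle p,T\mathsf STZ\rangle=\langle p,TZ\rangle+\mathcal O(\nu^4),\\
\mathsf E_{12}&=\langle p,T\mathsf Sv_e^2\rangle-\langle p,v_e^2\rangle=\mathcal O(\nu^2),\\
\mathsf E_{21}&=-\int\mathsf STZ=\mathcal O(\nu^2),\\
\mathsf E_{22}&=|\Omega|z/\varepsilon+4\pi NS_\chi+\mathcal O(\nu).
\end{aligned}\tag{3.5}
$$
Here $p$ and $Z$ collect the $p_i$ and the $Z_j$.

Each step from (3.1) to (3.5) adds or eliminates a block that is invertible and analytic in $\lambda$. Such steps preserve algebraic multiplicities [5]. The eigenvalues are therefore the zeros of $\det\mathsf E$, with multiplicity.

By (1.5) and (2.7), for bounded $\beta$,
$$
\theta\kappa_2(\chi_i)-\kappa_1(\chi_i)=\kappa_2(\chi_i)\big(\theta-\Theta(\chi_i)\big)=12\pi\varepsilon S\Theta\big(\beta+\gamma(\mathcal G_i-\bar{\mathcal G})\big)+\mathcal O(\varepsilon^2).
$$
Substituting this into (3.3) gives
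$$
\mathsf E_{11}=-16\pi^2S\varepsilon^3M(z;\beta)+\mathcal O(\nu^4). \tag{3.6}
$$

By (3.4), $M=z^{3/2}I/(12\pi)+\mathcal O(|z|)$ for large $z\in\Pi$. If $|z|\ge L$, with $L$ large and $\nu$ small, then $\|\mathsf E_{11}^{-1}\|\le C\nu^{-3}$ and $|\mathsf E_{22}|\ge1$. The Schur complement $\mathsf E_{11}+\mathcal O(\nu^4)$ is then invertible, so there is no eigenvalue.

For bounded $z$ we have $\nu=\mathcal O(\varepsilon)$, and
$$
\det\mathsf E=\mathsf E_{22}\det\mathsf E_{11}-\mathsf E_{21}(\operatorname{adj}\mathsf E_{11})\mathsf E_{12}=\mathsf E_{22}\det\mathsf E_{11}+\mathcal O(\varepsilon^{9N+1}).
$$
Dividing by $\varepsilon^{-1}|\Omega|(-16\pi^2S\varepsilon^3)^{3N}$ gives (1.6). ∎

Since $\det M(0;\beta)=\det\mathcal E''\ne0$, Rouché's theorem gives the description of the eigenvalues stated after Theorem 1. At a translational eigenvalue with $|\mathbf a|=1$, (3.5) and (3.6) also give
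$$
\phi=\sum a_j\cdot\nabla V_j+\mathcal O_X(\varepsilon^2),\qquad M\mathbf a=\mathcal O(\varepsilon).
$$
So $a_j$ is the displacement of the $j$-th spot.

### 3.3 The Hopf bifurcation threshold

We now prove Theorem 2(i). Let $(\Lambda_n,\varphi_n)$, $n\ge1$, be the nonconstant Neumann eigenpairs, real and orthonormal. Put $\mathbf g_n=(\nabla\varphi_n(x_j))_{j}\in\mathbb R^{3N}$. We claim that
$$
\mathcal Q(z)=\mathcal Q(0)+z\mathcal Q'(0)+z^2\sum_{n\ge1}\frac{\mathbf g_n\mathbf g_n^T}{\Lambda_n^2(\Lambda_n+z)}. \tag{3.7}
$$

To see this, subtract from $G_z=\sum\varphi_n(x)\varphi_n(\xi)/(\Lambda_n+z)$ its first two Taylor terms in $z$. The remaining series may be differentiated once in each variable, because $H^3(\Omega)\subset C^{1,1/2}(\bar\Omega)$. The corresponding remainder of the $\cosh$ term is $\mathcal O(|x-\xi|^3)$, and its second derivatives vanish on the diagonal. This proves (3.7).

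The $\mathbf g_n$ span $\mathbb R^{3N}$. Otherwise a nonzero combination of dipoles would annihilate every eigenfunction, and hence every test function.

By (3.7), $M(i\omega;\beta)=\mathcal A(\omega)+i\omega(\mathcal B(\omega)-\beta I)$, with real symmetric matrices
$$
\mathcal A=\mathcal E''-\sum_n\frac{\omega^2\,\mathbf g_n\mathbf g_n^T}{\Lambda_n(\Lambda_n^2+\omega^2)},\qquad
\mathcal B=\mathcal Q'(0)-\gamma\mathcal D+\sum_n\frac{\omega^2\,\mathbf g_n\mathbf g_n^T}{\Lambda_n^2(\Lambda_n^2+\omega^2)}. \tag{3.8}
$$
For $\omega>0$, the matrix $\mathcal B$ is strictly increasing and $\mathcal A$ is strictly decreasing. Moreover $\mathcal A(0)>0$, and $\mathcal A\to-\infty$ by (3.4). We can therefore define $\omega_\pm$ and $\beta_\pm$ uniquely by
$$
\lambda_{\min}\mathcal A(\omega_-)=\lambda_{\max}\mathcal A(\omega_+)=0,\qquad \beta_-=\lambda_{\min}\mathcal B(\omega_-),\qquad \beta_+=\lambda_{\max}\mathcal B(\omega_+). \tag{3.9}
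$$
Suppose that $M(i\omega;\beta)\mathbf a=0$ with $|\mathbf a|=1$. Then $\omega\neq0$, $\mathbf a^*\mathcal A\mathbf a=0$ and $\mathbf a^*\mathcal B\mathbf a=\beta$. Monotonicity gives the stated bounds on $\omega$ and $\beta$.

The zeros in $\operatorname{Re}z\ge0$ are bounded, locally uniformly in $\beta$. So $n(\beta)$ is constant on each side of $[\beta_-,\beta_+]$, and it suffices to compute it for large $|\beta|$. Uniformly in $\operatorname{Re}z\ge0$ and in $\beta$,
$$
M=M_0+\mathcal O(|z|),\qquad M_0=\mathcal E''+\Big(\frac{z^{3/2}}{12\pi}-\beta z\Big)I. \tag{3.10}
$$
The matrix $M_0/z$ is normal. Its eigenvalues are $k/z-\beta+\sqrt z/(12\pi)$, where $k>0$ runs over the eigenvalues of $\mathcal E''$.

On the imaginary axis, their moduli tend to infinity uniformly as $|\beta|\to\infty$. Indeed, if the real part is smaller than $|\beta|/2$ in modulus, then $|z|\asymp\beta^2$, and the imaginary part is of size $|\beta|$. Hence $\|M_0^{-1}(M-M_0)\|<1$ on the boundary of a large right half-disk, and $\det M$ and $\det M_0$ have equally many zeros inside.

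With $t=\sqrt z$, it remains to count the roots of $k-\beta t^2+t^3/(12\pi)$ in $|\arg t|<\pi/4$. For large $|\beta|$ the three roots are asymptotic to $\pm\sqrt{k/\beta}$ and $12\pi\beta$. None lies in the sector if $\beta<0$, and two do if $\beta>0$. There are $3N$ values of $k$, which proves Theorem 2(i). ∎

**Corollary 1.** *Let $N=1$, $x_1=0$ and $\mathcal E''>0$, and let $\Omega$ be symmetric in the three coordinate planes. Then the matrix problem has exactly one Hopf point for each axis $k$, given by $\mathcal A_{kk}(\omega)=0$ and $\beta=\mathcal B_{kk}(\omega)$. The zero of $M_{kk}$ is simple and crosses transversally from left to right.*

*Proof.* By symmetry $M$ is diagonal, and uniqueness follows from (3.8). Put $\Phi(z)=M_{kk}(z;0)/z$, so that the zeros solve $\Phi(z)=\beta$. At the Hopf point,
$$
\operatorname{Re}\Phi'(i\omega)=\frac{d}{d\omega}\operatorname{Im}\Phi(i\omega)=-\frac{\mathcal A_{kk}'(\omega)}{\omega}>0 .
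$$
Hence $dz/d\beta=1/\Phi'$ has positive real part. ∎

### 3.4 The unit sphere

This case was treated in [3]. We need it in the following form. Let $N=1$, $x_1=0$ and $\mu=\sqrt z$, and put
$$
\mathsf i(t)=\frac{t\cosh t-\sinh t}{t^2},\qquad \mathsf k(t)=\frac{\cosh t-t\sinh t}{t^2}.
$$
Separation of variables gives
$$
\nabla_\xi G_z(x;0)=\frac z{4\pi}\Big[\mathsf k(\mu|x|)-\frac{\mathsf k'(\mu)}{\mathsf i'(\mu)}\,\mathsf i(\mu|x|)\Big]\mathbf e,\qquad G_0(x;0)=\frac1{4\pi|x|}+\frac{|x|^2}{8\pi}+\text{const}. \tag{3.11}
$$
Therefore $12\pi M=(3+q(z)-12\pi\beta z)I$, where $q=\tilde d/d$ and
$$
d=\mathsf i'(\mu)=\sum_{n\ge1}\frac{2n(2n-1)}{(2n+1)!}z^{n-1},\qquad \tilde d=-\mu^3\mathsf k'(\mu)=\sum_{n\ge0}\frac{(2n-1)(2n-2)}{(2n)!}z^n .
$$

Since $q(0)=6$, Corollary 1 applies. There is a unique $\omega_0>0$ with $\operatorname{Re}q(i\omega_0)=-3$, and $12\pi\beta_\pm=b_0:=\operatorname{Im}q(i\omega_0)/\omega_0$.

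For $z=i\omega$, the real and imaginary parts of $d$ and $\tilde d$ are rapidly convergent alternating series. Summing their first terms gives:

| $\omega$ | $d$ | $\tilde d$ | $q$ |
|---|---|---|---|
| $3.3$ | $0.2688+0.3245i$ | $-0.5993-0.9905i$ | $-2.718-0.404i$ |
| $3.4$ | $0.2648+0.3339i$ | $-0.7512-1.0828i$ | $-3.086-0.198i$ |

Thus $3.3<\omega_0<3.4$. Interpolation gives $\omega_0\approx3.377$ and $b_0\approx-0.073$.

The real and imaginary parts of $d$ and $\tilde d$ are monotone on this interval. At $z=i\omega_0$ we therefore have $0.264<\operatorname{Re}d<0.269$, $0.324<\operatorname{Im}d<0.334$ and $|\tilde d|<1.33$. Writing $d^{-2}=-(r_1+ir_2)$, we obtain
$$
0<r_1<1.4,\qquad r_2>5,\qquad |\omega_0b_0|\le|q|<4. \tag{3.12}
$$

### 3.5 The perturbed sphere

Let the boundary be $|x|=1+\sigma\varrho(\mathbf e)$, where $\sigma>0$ is small and $\varrho$ is any smooth function of mean zero. Its harmonic component of degree two is $\mathbf e^TF\mathbf e$, where
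$$
F=\frac{15}{8\pi}\int_{|\mathbf e|=1}\varrho\,\mathbf e\mathbf e^T\,dS
$$
is traceless. The minimum of $\mathcal E$ moves by $\mathcal O(\sigma)$. For the sphere, $\mathcal H$ and $\mathcal Q$ are even in the spot position, so this motion changes $M$ only by $\mathcal O(\sigma^2)$.

The first variation of $G_0(\cdot\,;0)$ is harmonic, with normal derivative $-3\varrho/(4\pi)$. Its component of degree two is $-3x^TFx/(8\pi)$. Hence $\dot{\mathcal H}=-3F/(4\pi)$.

For $\mathcal Q$ we use Hadamard's formula (cf. [4]), which follows by differentiating the weak form of the Neumann problem. With $\hat G=G_z+1/(z|\Omega|)$, it reads
$$
\partial_\sigma\hat G(x;\xi)\big|_{\sigma=0}=-\int_{|\mathbf e|=1}\varrho\,\big[\nabla\hat G(\cdot\,;x)\cdot\nabla\hat G(\cdot\,;\xi)+z\,\hat G(\cdot\,;x)\hat G(\cdot\,;\xi)\big]\,dS .
$$
By (3.11) and the Wronskian $\mathsf k\mathsf i'-\mathsf k'\mathsf i=t^{-2}$, the boundary value of $\nabla_\xi G_z(\cdot\,;0)$ is $\mathbf e/(4\pi d)$. Its normal derivative vanishes. The tangential gradients satisfy $\nabla e_k\cdot\nabla e_l=\delta_{kl}-e_ke_l$. Therefore
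$$
\dot{\mathcal Q}=-\frac1{16\pi^2d^2}\int\varrho\,\big[I+(z-1)\mathbf e\mathbf e^T\big]\,dS=-\frac{z-1}{30\pi d^2}\,F. \tag{3.13}
$$
Combining the two variations gives
$$
12\pi M=(3+q-12\pi\beta z)I+\sigma q_1F+\mathcal O(\sigma^2),\qquad q_1=-9-\frac{2(z-1)}{5d^2}. \tag{3.14}
$$

Let $F_k$ be the eigenvalues of $F$. Up to $\mathcal O(\sigma^2)$, (3.14) is diagonal in an orthonormal eigenbasis of $F$. For direction $k$, put $\omega=\omega_0+\sigma\dot\omega$ and $12\pi\beta=b_0+\sigma\dot b$. Then, at $z=i\omega_0$,
$$
i(q'-b_0)\dot\omega+F_kq_1=i\omega_0\dot b .
$$

To evaluate $q'$, apply the first equality in (3.13) to a dilation, $\varrho=1$. By scaling, $12\pi\dot{\mathcal Q}=(2zq'-3q)I$, and so $2zq'=3q-(z+2)/d^2$. At $z=i\omega_0$ this gives
$$
2\omega_0(q'-b_0)=(\omega_0b_0+\omega_0r_1+2r_2)+i(9-2r_1+\omega_0r_2).
$$
Eliminating $\dot\omega$, we find $\dot b=-c_0F_k$, where
$$
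\omega_0c_0=\tfrac25(r_2-\omega_0r_1)+\Big(9+\tfrac25(r_1+\omega_0r_2)\Big)\frac{\omega_0b_0+\omega_0r_1+2r_2}{9-2r_1+\omega_0r_2}.
$$
Every factor on the right is positive by (3.12). Thus $c_0>0$; its value is about $3.09$. With Theorem 1, this proves the following result.

**Corollary 2.** *Assume (H1) and (H2), and let $\varepsilon\to0$ with $\sigma$ small and fixed. The translational eigenvalues in the perturbed sphere first become unstable at*
$$
\tau_H=\frac{D\Theta}{\varepsilon^3}\Big[1+\frac{\varepsilon S}{\kappa_2}\big(b_0-c_0\sigma F_{\max}+\mathcal O(\sigma^2)\big)+o(\varepsilon)\Big].
$$
*Every perturbation with $F\ne0$ lowers the threshold. If the largest eigenvalue $F_{\max}$ is simple, the limiting mode lies within $\mathcal O(\sigma)$ of its eigenvector, the major axis.*

For $\varrho=\frac12(3e_3^2-1)$ we have $F=\mathrm{diag}(-\frac12,-\frac12,1)$. In [3, §3.2] the corresponding variation of $\mathcal Q$ is given as a multiple of $\mathrm{diag}(\frac12,\frac12,\frac15)$. Rotational invariance forces this variation to be traceless, and (3.13) replaces that formula. The preference for the major axis, observed numerically in [3], is confirmed.

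## 4 The stability analysis: Large eigenvalues

**Lemma 3.** *Let $\varepsilon\to0$ and $\theta\to\theta_0>0$. Any sequence of eigenvalues of (3.1) with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\delta$ has a subsequence converging to an eigenvalue of (1.3) at $\theta_0$.*

*Proof.* Normalize $\|g\|_2=1$. Then $\|\phi\|_2\le|1+\lambda|^{-1}$ and $\|\psi\|_2\le(\theta|\lambda|)^{-1}$. The formula for $g$ in (3.1) shows that $\lambda$ is bounded, and then $\phi$ and $\psi$ are bounded in $H^1$. By (2.8), a fixed fraction of $\|g\|_2$ lies in a ball of fixed radius about one of the $y_j$. After centering there, local compactness gives a nonzero limit in $H^1(\mathbb R^3)$ that solves (1.3). ∎

### 4.1 Stability

If the core is stable at $\Theta$, Lemma 3 excludes eigenvalues with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\delta$. If $S_\chi>0$, the eigenvalue of order $\varepsilon^3$ is negative. By (1.6) and Rouché's theorem, exactly $n(\beta)$ eigenvalues remain in $\operatorname{Re}\lambda\ge0$. The principle of linearized stability completes the proof of Theorem 2(ii). ∎

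### 4.2 Periodic solutions

We use the following form of the Hopf theorem for multiple eigenvalues [2, 9]. Consider a sufficiently smooth family of ordinary differential equations with equilibrium $0$. Suppose that the Jacobian is invertible at $\beta_*$ and has no imaginary eigenvalues for nearby $\beta\ne\beta_*$. If the number of unstable eigenvalues differs on the two sides of $\beta_*$, then nonconstant periodic orbits bifurcate from $(0,\beta_*)$.

Apply Theorem 1 on $[\beta',\beta'']$ and fix a small $\varepsilon$. By (1.6), zero is never an eigenvalue. By (H3) and Lemma 3, all imaginary eigenvalues have $|z|<L$. By Theorem 2(i), the number of unstable eigenvalues in this disk increases by $6N$ from $\beta'$ to $\beta''$.

We claim that imaginary eigenvalues occur for only finitely many $\beta$. Let $\Sigma$ be the set of $\beta$ for which both $z$ and $-z$ are eigenvalues, for some $|z|<L$. Near any given $\beta$, choose $L'\in(L,2L)$ with no eigenvalue on $|z|=L'$. The product $\prod_{k,l}(z_k+z_l)$ over the eigenvalues inside this circle is analytic in $\beta$. It vanishes exactly on $\Sigma$, because one member of a pair $\pm z$ has nonnegative real part and hence modulus below $L$. So $\Sigma$ is either finite or the whole interval.

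At $\beta'$, the only possible eigenvalue in the disk with $\operatorname{Re}z\ge0$ is the one with $z=\mathcal O(\varepsilon)$. It is the only eigenvalue near zero, so its negative is not an eigenvalue. Thus $\beta'\notin\Sigma$, and $\Sigma$ is finite. Since imaginary eigenvalues come in pairs $\pm z$, the claim follows.

The number of unstable eigenvalues therefore jumps at some isolated $\beta_*\in\Sigma$. The vector field (1.2) is analytic in $(v,u,\theta)$, from $H^2$ with Neumann conditions to $L^2$. Its linearization is a bounded perturbation of a nonpositive self-adjoint operator with compact resolvent. In particular, the resolvent is $\mathcal O(1/|\lambda|)$ for large imaginary $\lambda$.

The center manifold theorem in Hilbert spaces [8, Chapter 2] now reduces (1.2) near $\beta_*$ to a finite-dimensional family, of any prescribed finite smoothness, with the same critical eigenvalues. The Hopf theorem above proves Theorem 2(iii). ∎

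## 5 Discussion

We have justified the matrix eigenvalue problem of [3], extended it to $N$ spots, and shown that it captures every translational eigenvalue that can be unstable. For a nondegenerate energy minimum, the instability occurs in every smooth domain, within the window (3.9).

Theorem 3 makes Theorem 1, Theorem 2(i) and (iii), and both corollaries unconditional for small feed rates. Those spots have $S_\chi<0$, so they are already unstable in amplitude. The stability statement, Theorem 2(ii), concerns larger $S$. The computations in [3, 17] indicate that $S_\chi>0$ for $S>4.52$, and the simulations in [3] are consistent with a stable core at $S=15$. We have not proved the conditions on the core in that range. They depend on the core alone, and not on $\Omega$, $N$ or $\varepsilon$.

We have not determined the stability of the periodic solutions, or whether rotation is preferred to motion along a line. Also open are domains with a defect, and multi-spot patterns in the sphere, where rotations make $\mathcal E''$ singular.

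## Appendix A. Estimates for the Helmholtz Green's function

*Proof of (G1).* The Neumann heat semigroup is a contraction on $L^1$ and on $L^\infty$. Hence $\|\mathsf K_{1+\lambda}\|\le(1+\operatorname{Re}\lambda)^{-1}$.

The function $\Psi=\mathsf G_zg$ has mean zero. For $z\in\Pi$, the real part of its energy identity gives $\frac12\|\nabla\Psi\|_2^2\le\|g\|_{6/5}\|\Psi\|_6$. The Sobolev–Poincaré inequality is scale invariant, so $\|\Psi\|_6\le C\|g\|$. Since $m$ is bounded and $\partial\Omega_\varepsilon$ is uniformly smooth, local elliptic estimates give $\|\Psi\|_\infty\le C\|g\|$. ∎

*Proof of (G2).* Let $\xi$ lie in a compact subset of $\Omega$. The function $H_z=G_z-Y_z(x-\xi)$ solves
$$
(z-\Delta)H_z=-|\Omega|^{-1},\qquad \partial_nH_z=-\partial_nY_z .
$$
For $z\in\Pi$, the boundary data and all their derivatives in $x$ and $\xi$ are $\mathcal O(e^{-c|z|^{1/2}})$. On mean-free functions, $z-\Delta$ is invertible throughout $\Pi$, with Sobolev estimates that grow at most polynomially in $|z|$. So the mean-free part of $H_z$ is uniformly bounded, with all derivatives.

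The mean of $H_z$ is $-|\Omega|^{-1}\int_\Omega Y_z\,dx$. It is bounded, and its $\xi$-derivatives are bounded boundary integrals. The symmetry of $H_z$ covers the case where $x$ lies in the compact set.

For $\mathsf K_{1+\lambda}$, take $z=(1+\lambda)/\varepsilon^2$. The correction $H_z+1/(z|\Omega|)$ solves the homogeneous equation with exponentially small boundary data, so it is exponentially small. ∎

## Appendix B. The core for small source strength

We prove Theorem 3. Let $w$ be the positive, radially decreasing solution of $\Delta w-w+w^2=0$ in $\mathbb R^3$. The kernel of the self-adjoint operator $\Delta-1+2w$ is spanned by the $\partial_kw$ [11, 19].

*Conditions (H1) and (H2).* Put $s=\chi^{-2}$, $f=\sqrt s\,h$, $V=\sqrt s\,w_s$ and $U=\chi u_s$. The core problem becomes
$$
h=u_sw_s^2,\qquad w_s=Y_1*h,\qquad u_s=1-sY_0*h,
$$
and $Rg=2u_sw_s\,Y_1*g-sw_s^2\,Y_0*g$.

At $s=0$ we have the solution $h=w^2$, and the kernel of $I-R$ is spanned by the components of $\nabla h$. The implicit function theorem on radial functions gives an analytic branch. It is positive because $u_s>0$. Since $4\pi S=\chi^{-1}\big(\int w^2+\mathcal O(s)\big)$, every small $S$ occurs, and $S_\chi<0$.

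At $s=0$ the range of $I-R$ is annihilated by $\tilde p=-c_1\nabla w$, where $c_1=12\pi/\int w^3$. This function satisfies $\langle\tilde p,w^2y^T\rangle=4\pi I$. So the operator (2.3), bordered with $w_s^2y$ and $\nabla h$, is invertible at $s=0$, and hence for small $s$. As in §2.1, (H1) follows, with $p=\tilde p/s$ and $\tilde p$ analytic in $s$.

For $\operatorname{Re}m\ge0$, define
$$
a_s=-\langle\tilde p_1,2u_sw_s\,Y_1*\partial_1w_s\rangle,\qquad j_s(m)=m^{-1}\langle\tilde p_1,w_s^2\,(\partial_1Y_m-\partial_1Y_0)*h\rangle,
$$
with $j_s(0)$ defined as the limit. By (2.1) and (2.2),
$$
\tfrac{4\pi}3\kappa_1=s^{-1/2}a_s,\qquad \tfrac{4\pi}3\kappa_2=s^{1/2}j_s(0),
$$
and $j_s\to j_0$ uniformly in $m$ as $s\to0$. We have $a_0=c_1\int(\partial_1w)^2>0$ and
$$
j_0(m)=\int_0^\infty k(t)\,\frac{1-e^{-mt}}m\,dt,\qquad k(t)=c_1\big\langle w^2\partial_1w,\ e^{t\Delta}\partial_1(w^2)\big\rangle. \tag{B.1}
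$$
Both $w^2\partial_1w$ and $\partial_1(w^2)$ are odd in $y_1$ and negative for $y_1>0$. The heat flow preserves this property. Hence $k(t)>0$, and also $k(t)=\mathcal O(t^{-5/2})$. So $j_0(0)>0$, and (H2) holds with $\Theta=a_s/(sj_s(0))$.

*Condition (H3).* Suppose that (1.3) has an imaginary eigenvalue $\lambda\ne0$ along a sequence $s\to0$. Put $m=\Theta\lambda$, so that $|\lambda|\asymp s|m|$. Then some nonzero $g\in X$ satisfies
$$
g-2u_sw_s\,Y_{1+\lambda}*g+sw_s^2\,Y_m*g=0. \tag{B.2}
$$
The last operator is $\mathcal O(s)$, uniformly in $m$. By self-adjointness, $I-2w\,Y_{1+\lambda}*$ is invertible for imaginary $\lambda\ne0$, and it tends to $I$ as $|\lambda|\to\infty$. Therefore $\lambda\to0$.

Write (B.2) as $(I-R+B)g=0$, where $\|B\|\to0$. The gradient bound in (2.1) and the identity $\langle\tilde p,w_s^2\rangle=0$ give
$$
\|B\nabla h\|+\|\tilde pB\|\le C(|\lambda|+s|m|)\le C|\lambda| .
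$$
The invertibility of the bordered operator then gives $g=a\cdot\nabla h+\mathcal O_X(|\lambda||a|)$ with $a\ne0$. Pairing (B.2) with $\tilde p$ yields $-\lambda a_s+sm\,j_s(m)=\mathcal O(|\lambda|^2)$. Since $\lambda a_s=sm\,j_s(0)$, it follows that
$$
|j_s(m)-j_s(0)|\le C|\lambda|=o\big(\min(|m|^{1/2},1)\big). \tag{B.3}
$$

For small $m$, however, (2.1) gives $j_s(m)-j_s(0)=-\frac13\sqrt m\int h+\mathcal O(|m|)$, uniformly in $s$. For imaginary $m\ne0$ we have $|1-e^{-mt}|<|m|t$. So (B.1) gives $|j_0(m)|<j_0(0)$, and $j_0(m)\to0$ as $|m|\to\infty$. Together these show that $|j_s(m)-j_s(0)|\ge c\min(|m|^{1/2},1)$ for small $s$. This contradicts (B.3). ∎
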